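\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Sel}{{\mathcal S}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vphi}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Weights for non doubling measures]
{A short proof of Tolsa's characterization of the weights for
non doubling Calder\'on-Zygmund operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a measure on $\R^d$ with $\mu(B(x,r))\leq Cr^n$. Tolsa proved
that all $n$-dimensional Calder\'on-Zygmund operators are bounded on
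$L^p(w\,d\mu)$ exactly when a certain maximal operator $N$ is, and likewise
for the weak type. We derive both theorems from two pointwise lemmas in which
no weight appears. The main one says that $Nf$, restricted to finitely many
scales, is dominated by $Tf$ for a positive Calder\'on-Zygmund operator $T$
with universal constants. We also recover the self improving property of these
weights and a characterization of Sawyer type, and we show that the weak and
strong classes can differ.
\end{abstract}

\maketitle

\section{Introduction}

Fix $0<n\leq d$ and a non zero Borel measure $\mu$ on $\R^d$, doubling or not,
with growth of degree $n$:
\begin{equation}\label{growth}
\mu(B(x,r))\leq C_0\,r^n,\qquad x\in\R^d,\ r>0.
\end{equation}
Tolsa \cite{T} determined the weights $w$ for which every $n$-dimensional
Calder\'on-Zygmund operator is bounded on $L^p(w):=L^p(w\,d\mu)$. Our purpose
is to give a short proof of this result and of its weak type version.

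For Lebesgue measure the answer is the class $A_p$, by the work of Muckenhoupt
\cite{Mu}, Hunt, Muckenhoupt and Wheeden \cite{HMW}, and Coifman and Fefferman
\cite{CF}. Under \eqref{growth} alone, $A_p$ is still sufficient (Orobitg and
P\'erez \cite{OP}) but no longer necessary \cite{T}. Sparse domination has
since been brought to non doubling measures by Conde-Alonso and Parcet
\cite{CP}, Volberg and Zorin-Kranich \cite{VZ}, and Villarroya \cite{V}; see
\cite{GL} for recent estimates of the model operators. These works give
sufficient conditions on the weight. To our knowledge, the proof in \cite{T}
has remained the only proof of the characterization.

We use the definitions of \cite{T}. Let $0<\gamma\leq1$, and let $k$ be a real
kernel such that, for $x\neq y$,
\begin{itemize}
\item[(1)] $|k(x,y)|\leq C_1|x-y|^{-n}$,
\item[(2)] $|k(x,y)-k(x',y)|+|k(y,x)-k(y,x')|\leq
C_1|x-x'|^\gamma|x-y|^{-n-\gamma}$ whenever $|x-x'|\leq|x-y|/2$.
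\end{itemize}
Put
$$T_\ve f(x)=\int_{|x-y|>\ve}k(x,y)f(y)\,d\mu(y),\qquad
T_*f=\sup_{\ve>0}|T_\ve f|.$$
An estimate for $T$ means the same estimate for all the $T_\ve$, uniformly in
$\ve$. We write $T\in CZO(\gamma)$ if $T$ is bounded on $L^2(\mu)$. With
$\|\cdot\|_1$ the norm of $L^1(\mu)$, Tolsa's maximal operator is
$$Nf(x)=\sup_{0<r<R}\frac{\int\vphi_{x,r,R}\,|f|\,d\mu}
{1+\|\vphi_{x,r,R}\|_1},\qquad\text{where }\
\vphi_{x,r,R}(y)=\frac{\chi_{B(x,R)}(y)}{\max(r,|x-y|)^n}.$$
A weight is a positive function $w\in L^1_{loc}(\mu)$, which we identify with
the measure $w\,d\mu$. The following two theorems are the main results of
\cite{T}.

\begin{theorem}\label{weak}
For $1\leq p<\infty$, $0<\gamma\leq1$ and a weight $w$, these are equivalent:
\begin{enumerate}
\item[(a)] Every $T\in CZO(\gamma)$ is bounded from $L^p(w)$ to
$L^{p,\infty}(w)$.
\item[(b)] The same holds for $T_*$, for every $T\in CZO(\gamma)$.
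\item[(c)] $N$ is bounded from $L^p(w)$ to $L^{p,\infty}(w)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{strong}
For $1<p<\infty$, $0<\gamma\leq1$ and a weight $w$, these are equivalent:
\begin{enumerate}
\item[(a)] Every $T\in CZO(\gamma)$ is bounded on $L^p(w)$.
\item[(b)] The same holds for $T_*$, for every $T\in CZO(\gamma)$.
\item[(c)] $N$ is bounded on $L^p(w)$.
\end{enumerate}
\end{theorem}

The two classes of weights are called $Z_p^{weak}$ and $Z_p$. For $p>1$ let
$p'=p/(p-1)$ and $\sigma=w^{-1/(p-1)}$. Our method also gives the self
improving property found in \cite{T}.

\begin{theorem}\label{self}
For $1<p<\infty$, the conditions $w\in Z_p^{weak}$ and
$\sigma\in Z_{p'}^{weak}$ together imply $w\in Z_p$ and $\sigma\in Z_{p'}$.
\end{theorem}

The hard implication in \cite{T} is (a) $\Rightarrow$ (c). There, (a) is
applied to an approximation of the identity built on a special lattice of
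cubes. This gives testing conditions, and most of the paper is spent
recovering $N$ from them. We apply (a) instead to an operator which depends on
$f$ and already dominates $Nf$. It is constructed by a greedy choice of
ordinary dyadic cubes, followed by an average over translations, which makes
the kernel smooth. As a result, the proof of Theorems \ref{weak} and
\ref{strong} needs no special lattice, doubling cubes, covering lemmas or
testing conditions. It is the same for the weak and the strong type, and for
all measures satisfying \eqref{growth}. Beyond textbook facts, it quotes only
the unweighted weak $(1,1)$ inequality for $T_*$, which \cite{T} uses too.

Several ideas are borrowed. Our proof of (c) $\Rightarrow$ (b) is a pointwise
form of the good $\lambda$ argument of \cite[Section 5]{T}, and the uniform
boundedness argument of Section \ref{secnec} is that of \cite[Section 6]{T}.
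Averaging over translated dyadic lattices goes back to Garnett and Jones
\cite{GJ}, and random lattices are central in \cite{NTV3} and \cite{Hy}.
Closest to our use of them is Orponen's observation \cite{Or} that averages of
Haar shifts have Calder\'on-Zygmund kernels. Our selection of cubes is a
relative of the classical sparse bound for the dyadic maximal function, and we
control it by a Bellman function, in the manner of \cite{NTV2}.

Section \ref{secex} contains an example, and Section \ref{secpre} some
elementary estimates. The two main lemmas are stated in Section \ref{secmain}.
They are proved in Sections \ref{secsuf} and \ref{secnec}, along with Theorems
\ref{weak} and \ref{strong}. The last two sections are complements: they treat
Theorem \ref{self} and the conditions of Sawyer type.

\section{An example}\label{secex}

It is asked at the end of \cite{T} whether $Z_p=Z_p^{weak}$. The following
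example, which is not used later, shows that this can fail for $p=2$.

Let $\mu$ be area measure on the unit disc of $\R^2$, and $n=1$. For $j\geq1$
put $\rho_j=2^{-j^4}$ and $E_j=\{\rho_j/2<|x|\leq\rho_j\}$, and let
$$\sigma=1+\sum_{j\geq1}j^{-2}\rho_j^{-2}\chi_{E_j},\qquad w=1/\sigma.$$
Since $\sigma\in L^1(\mu)$, we have $\|f\|_1\leq C\|f\|_{L^2(w)}$. Also,
$Nf(x)\leq\int|f(y)|\,|x-y|^{-1}d\mu(y)$, and this Riesz potential maps
$L^1(\mu)$ to $L^{2,\infty}(\mu)$. As $w\leq1$, we get $w\in Z_2^{weak}$.

Now take $f_j=\sigma\chi_{E_j}$, $j\geq2$, so that
$\|f_j\|_{L^2(w)}^2=\sigma(E_j)\approx j^{-2}$. On the annulus
$\rho_j<|x|\leq\rho_{j-1}/2$ we have $w=1$ and
$Nf_j(x)\geq c\,\sigma(E_j)/|x|$. Hence
$\|Nf_j\|^2_{L^2(w)}\geq c\,j^{-4}j^3=c/j$, and $w\notin Z_2$.

\section{Preliminaries}\label{secpre}

\subsection{Conventions and quoted results}
Balls are closed. Cubes are half open, with sides parallel to the axes and
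side length $\ell(Q)$. Multiplying $\mu$ by a constant changes $T$ and $N$ by
bounded factors, so we assume from now on that
$$\mu(B(x,r))\leq r^n\quad\text{and}\quad\mu(Q)\leq\ell(Q)^n$$
for all balls and cubes. Note that $\mu$ has no atoms.

By a theorem of Nazarov, Treil and Volberg \cite{NTV1} (see also
\cite[Chapter 2]{Tb}), every $T\in CZO(\gamma)$ satisfies
\begin{equation}\label{ntv}
\mu\{T_*f>\lambda\}\leq C\lambda^{-1}\|f\|_1,\qquad f\in L^1(\mu),\ \lambda>0.
\end{equation}
We also use Doob's inequality: for any locally finite measure $\nu$ and
$1<p<\infty$, the dyadic maximal operator $M^d_\nu$ formed with the
$\nu$-means has norm at most $p'$ on $L^p(\nu)$.

\subsection{The operators $M$ and $S_R$}
Let
$$Mf(x)=\sup_{r>0}\frac1{r^n}\int_{B(x,r)}|f|\,d\mu.$$
We allow $0\leq r\leq R$ in $\vphi_{x,r,R}$. For $K\geq1$ it is clear that
\begin{equation}\label{enlarge}
\int\vphi_{x,r,KR}\,|f|\,d\mu\leq\int\vphi_{x,r,R}\,|f|\,d\mu+K^nMf(x).
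\end{equation}
In particular, $\|\vphi_{x,r,KR}\|_1\leq\|\vphi_{x,r,R}\|_1+K^n$.

The function $r\mapsto\|\vphi_{x,r,R}\|_1$ is continuous and non increasing on
$(0,R]$, and it is at most $1$ at $r=R$. Define
$$r(x,R)=\inf\{r\in(0,R]:\|\vphi_{x,r,R}\|_1\leq1\},\qquad
S_Rf(x)=\int\vphi_{x,r(x,R),R}\,f\,d\mu.$$
Then $S_R1(x)\leq1$, with equality if $r(x,R)>0$. The definition of $N$, with
a passage to the limit when $r=0$ or $r=R$, gives
\begin{equation}\label{byN}
Mf\leq2Nf,\qquad S_R|f|\leq2Nf.
\end{equation}

\subsection{The level sets of $T_*f$}
Let $T\in CZO(\gamma)$, and let $f\in L^1(\mu)$ have compact support. For
$\lambda>0$ we write
$$\Omega_\lambda=\{x\in\R^d:T_*f(x)>\lambda\}.$$
This set is open. Indeed, $T_\ve f(x)$ is right continuous in $\ve$, so in
$T_*f(x)$ it suffices to consider those $\ve$ with
$\mu(\partial B(x,\ve))=0$, and for them $T_\ve f$ is continuous at $x$.
Outside a large ball $B_f$ we have
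$T_*f(x)\leq C\|f\|_1|x|^{-n}\leq CMf(x)$. Thus $\Omega_\lambda$ is bounded,
and
\begin{equation}\label{apriori}
w(\Omega_\lambda)\leq w(B_f)+w\{Mf>\lambda/C\}.
\end{equation}
The next estimate is standard.

\begin{lemma}\label{tail}
If $z,z'\in B(x,t)$, $t>0$, then
$$T_*(f\chi_{\R^d\setminus B(x,2t)})(z')\leq T_*f(z)+CMf(x).$$
\end{lemma}

\begin{proof}
Given $\ve>0$, let $s=\max(\ve,t)$. Both
$T_\ve(f\chi_{\R^d\setminus B(x,2t)})(z')$ and $T_sf(z)$ have the form
$\int_Ek(\zeta,y)f(y)\,d\mu(y)$, with $\zeta\in B(x,t)$ and
$\R^d\setminus B(x,2s)\subset E\subset\R^d\setminus B(\zeta,s)$. By (1) and
(2), each of them differs from $T_{2s}f(x)$ by at most
\[
\frac{C_1}{s^n}\int_{B(x,2s)}|f|\,d\mu+
C_1\int_{|x-y|>2s}\frac{s^\gamma\,|f(y)|}{|x-y|^{n+\gamma}}\,d\mu(y)
\leq CMf(x).\qedhere
\]
\end{proof}

\subsection{Translated dyadic lattices}
Fix an integer $L\geq1$. Let $N_L$ be defined like $N$, with the supremum
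restricted to $2^{-L}\leq r<R\leq2^L/(4d)$ (and $\sup\varnothing=0$). Then
$N_Lf$ increases to $Nf$ as $L\to\infty$.

Let $\omega$ be uniformly distributed in $[0,2^L)^d$, and let $\E$ denote the
mean in $\omega$. The family $\DD^\omega$ consists of the cubes
$\omega+2^j(v+[0,1)^d)$ with $v\in\Z^d$ and $|j|\leq L$. Let $Q_j(x)$ be the
one of side $2^j$ containing $x$. Looking at each coordinate separately, we
see that
\begin{equation}\label{sep}
{\mathbb P}\bigl(Q_j(x)\neq Q_j(y)\bigr)\leq d\,2^{-j}|x-y|.
\end{equation}
For a non empty interval of integers $J\subset[-L,L]$ put
$$h_{x,J}=\sum_{j\in J}2^{-jn}\chi_{Q_j(x)},\qquad
\tilde h_{x,J}=\sum_{j\in J}2^{-jn}\chi_{3Q_j(x)},$$
and define
$$N^\omega f(x)=\max_J\frac{\int h_{x,J}\,|f|\,d\mu}{1+\|\tilde h_{x,J}\|_1}.$$

\begin{lemma}\label{model}
We have $N_Lf\leq C\,\E N^\omega f$ and $N^\omega f\leq CNf$, with $C=C(n,d)$.
\end{lemma}

\begin{proof}
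Since $B(x,2^j)\subset3Q_j(x)\subset B(x,2d\,2^j)$, summing a geometric series
gives, for $J=[i,l]$,
\begin{equation}\label{compare}
C^{-1}\vphi_{x,2^i,2^l}\leq\tilde h_{x,J}\leq C\vphi_{x,2^i,2d\,2^l}.
\end{equation}
By this and \eqref{enlarge},
$\int\tilde h_{x,J}|f|\,d\mu\leq C(1+\|\tilde h_{x,J}\|_1)Nf(x)$, which
implies the second inequality.

For the first, take $r,R$ as in the definition of $N_L$, and let
$J=\{j:2dr\leq2^j\leq4dR\}$. If $y\in B(x,R)$ and $s=\max(r,|x-y|)$, there is
$j\in J$ with $2ds\leq2^j<4ds$. By \eqref{sep}, $y\in Q_j(x)$ with probability
at least $1/2$. Hence $\vphi_{x,r,R}\leq C\,\E h_{x,J}$. On the other hand,
\eqref{compare} and \eqref{enlarge} give
$\|\tilde h_{x,J}\|_1\leq C(1+\|\vphi_{x,r,R}\|_1)$ for every $\omega$. So
\[
\int\vphi_{x,r,R}|f|\,d\mu\leq C\,\E\int h_{x,J}|f|\,d\mu
\leq C(1+\|\vphi_{x,r,R}\|_1)\,\E N^\omega f(x).\qedhere
\]
\end{proof}

\section{The main lemmas}\label{secmain}

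In both theorems (b) $\Rightarrow$ (a) is obvious. The first lemma will give
(c) $\Rightarrow$ (b).

\begin{lemma}\label{layer}
Given $T\in CZO(\gamma)$ and $\alpha>1$, there is $\delta>0$ with the
following property. Let $f\in L^1(\mu)$ have compact support, let
$\lambda,R>0$, and let $x\in\Omega_{\alpha\lambda}$ satisfy
$2R\leq\dist(x,\R^d\setminus\Omega_\lambda)\leq6R$. Then
$$Mf(x)+S_R|f|(x)>\delta\lambda\qquad\text{or}\qquad
S_R\chi_{\Omega_\lambda\setminus\Omega_{\alpha\lambda}}(x)\geq\tfrac12.$$
\end{lemma}

The second will give (a) $\Rightarrow$ (c). Let $\PP$ be the class of
operators $Tg(x)=\int k(x,y)g(y)\,d\mu(y)$ of norm at most $24$ on $L^2(\mu)$
whose kernel is bounded, symmetric, non negative, and satisfies (1) and (2)
with $\gamma=1$ and a fixed, sufficiently large $C_1=C_1(n,d)$. For such
operators $|T_\ve g|\leq T|g|$, so $\PP\subset CZO(\gamma)$ for every
$\gamma\leq1$.

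\begin{lemma}\label{dom}
For every $L\geq1$ and every non negative $f\in L^1(\mu)$ there is $T\in\PP$
such that $N_Lf\leq C\,Tf$ on $\R^d$, with $C=C(n,d)$.
\end{lemma}

\section{The implication {\rm(c)} $\Rightarrow$ {\rm(b)}}\label{secsuf}

\begin{proof}[{\bf Proof of Lemma \ref{layer}}]
Suppose that $Mf(x)+S_R|f|(x)\leq\delta\lambda$, and let $r=r(x,R)$. By
\eqref{enlarge},
\begin{equation}\label{small}
\int\vphi_{x,r,12R}\,|f|\,d\mu\leq12^n\delta\lambda.
\end{equation}
The ball $B(x,6R)$ contains a point outside $\Omega_\lambda$, so by Lemma
\ref{tail},
$$T_*(f\chi_{\R^d\setminus B(x,12R)})\leq\lambda+C\delta\lambda
\quad\text{on }B(x,R).$$
Let $r\leq t\leq R$. For $z\in B(x,t)$ and $y\in B(x,12R)\setminus B(x,2t)$ we
have $|k(z,y)|\leq C\vphi_{x,r,12R}(y)$. Using \eqref{small}, we get
$$T_*f\leq T_*(f\chi_{B(x,2t)})+\lambda+C\delta\lambda\quad\text{on }B(x,t).$$
If $\delta$ is small enough, it follows that
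\begin{equation}\label{local}
T_*(f\chi_{B(x,2t)})>(\alpha-1)\lambda/2
\quad\text{on }B(x,t)\cap\Omega_{\alpha\lambda}.
\end{equation}
For $t=0$ this is false at the point $x$, because $\mu(\{x\})=0$. Therefore
$r>0$, and since $B(x,R)\subset\Omega_\lambda$, we have
$S_R\chi_{\Omega_\lambda}(x)=S_R1(x)=1$.

From \eqref{local} and \eqref{ntv},
$$\mu(B(x,t)\cap\Omega_{\alpha\lambda})\leq
\frac{C}{(\alpha-1)\lambda}\int_{B(x,2t)}|f|\,d\mu,\qquad r\leq t\leq R.$$
We integrate this against the measure $\nu$ on $[r,R]$ given by
$\nu([s,R])=s^{-n}$ for $r\leq s\leq R$. Since
$$\int\chi_{B(x,t)}\,d\nu(t)=\vphi_{x,r,R},\qquad
\int\chi_{B(x,2t)}\,d\nu(t)\leq2^n\vphi_{x,r,12R},$$
\eqref{small} yields
$S_R\chi_{\Omega_{\alpha\lambda}}(x)\leq C\delta/(\alpha-1)$. This is at most
$1/2$ for small $\delta$, and the lemma follows by subtraction.
\end{proof}

\begin{proof}[{\bf Proof of (c) $\Rightarrow$ (b) in Theorems \ref{weak} and
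\ref{strong}}]
First let $f\in L^p(w)$ have compact support. Then $f\in L^1(\mu)$, since
otherwise $Nf\equiv\infty$. Lemma \ref{layer}, with
$R=\dist(x,\R^d\setminus\Omega_\lambda)/2$, and \eqref{byN} show that
$$\Omega_{\alpha\lambda}\subset\{Nf>\delta\lambda/4\}\cup
\{N\chi_{\Omega_\lambda\setminus\Omega_{\alpha\lambda}}\geq1/4\}.$$
By the weak type of $N$, the last set has $w$-measure at most
$C_2\bigl(w(\Omega_\lambda)-w(\Omega_{\alpha\lambda})\bigr)$, where $C_2$ does
not depend on $\alpha$. With $\eta=C_2/(1+C_2)<1$ we obtain
\begin{equation}\label{good}
w(\Omega_{\alpha\lambda})\leq\eta\,w(\Omega_\lambda)+w\{Nf>\delta\lambda/4\}.
\end{equation}
Fix $\alpha>1$ with $\alpha^p\eta<1$. In the weak and the strong case
respectively, put
$$\Phi(\Lambda)=\sup_{0<\lambda<\Lambda}\lambda^pw(\Omega_\lambda),\qquad
\Phi(\Lambda)=\int_0^\Lambda p\lambda^{p-1}w(\Omega_\lambda)\,d\lambda.$$
This is finite by \eqref{apriori}, \eqref{byN} and (c). From \eqref{good},
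$$\Phi(\Lambda)\leq\Phi(\alpha\Lambda)\leq
\alpha^p\eta\,\Phi(\Lambda)+C\|f\|_{L^p(w)}^p.$$
Absorbing the first term and letting $\Lambda\to\infty$ proves (b) for $f$.

For a general $f\in L^p(w)$, let $f_j=f\chi_{B(0,j)}$. The kernel
$(1+|x|+|y|)^{-n}$ satisfies (1) and (2), and it is bounded on $L^2(\mu)$ by
Schur's test with the function $(1+|x|)^{-n/2}$. Applying what we have proved
to this kernel and to $|f_j|$, we find by monotone convergence that
$\int|f(y)|(1+|y|)^{-n}d\mu(y)<\infty$. So for any $T\in CZO(\gamma)$ the
integrals $T_\ve f(x)$ converge absolutely, and
$T_*f\leq\liminf_jT_*f_j$. Fatou's lemma finishes the proof.
\end{proof}

\section{The implication {\rm(a)} $\Rightarrow$ {\rm(c)}}\label{secnec}

\begin{proof}[{\bf Proof of Lemma \ref{dom}}]
{\bf The selection.} Fix $\omega$. For $Q\in\DD^\omega$, let
$\theta_Q=\mu(Q)/\ell(Q)^n\leq1$, and let $\av g_Q$ be the $\mu$-mean of $g$
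on $Q$ (zero if $\mu(Q)=0$). We define $\Sel=\Sel^\omega\subset\DD^\omega$
from the largest cubes downwards, by the rule
$$Q\in\Sel\quad\Longleftrightarrow\quad
\av f_Q>a_Q:=\sum_{P\in\Sel,\ P\supsetneq Q}\theta_P\av f_P.$$
Consider the linear operator
$$A^\omega g=\sum_{Q\in\Sel}\theta_Q\av g_Q\,\chi_Q.$$
In the sum
$\int h_{x,J}f\,d\mu=\sum_{j\in J}\theta_{Q_j(x)}\av f_{Q_j(x)}$, the selected
cubes contribute at most $A^\omega f(x)$. Each of the other cubes satisfies
$\av f_Q\leq a_Q\leq A^\omega f(x)$, so together they contribute at most
$\|h_{x,J}\|_1A^\omega f(x)$. Therefore
\begin{equation}\label{NA}
N^\omega f\leq A^\omega f.
\end{equation}

\smallskip
{\bf The $L^2(\mu)$ estimate.} For $u,a\geq0$ let $b(u,a)=u/(u+a)$, with
$b(0,0)=0$. This function takes values in $[0,1]$ and is concave in $u$. If
$u>a$ and $0\leq\theta\leq1$, then
\begin{equation}\label{gain}
b(u,a)-b(u,a+\theta u)=\frac{\theta u^2}{(u+a)(u+a+\theta u)}\geq\frac\theta6.
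\end{equation}
Put $b_Q=b(\av f_Q,a_Q)$. All the children $Q'$ of $Q$ have the same value of
$a_{Q'}$, namely $a_Q+\theta_Q\av f_Q$ if $Q\in\Sel$, and $a_Q$ otherwise. So
Jensen's inequality and \eqref{gain} give
$$b_Q\,\mu(Q)-\sum_{Q'}b_{Q'}\,\mu(Q')\geq
\begin{cases}\theta_Q\,\mu(Q)/6&\text{if }Q\in\Sel,\\
0&\text{otherwise.}\end{cases}$$
This also holds for the smallest cubes, where the sum is empty. Adding over
all the cubes inside a given $P\in\DD^\omega$, the left side telescopes, and
\begin{equation}\label{carleson}
\sum_{Q\in\Sel,\ Q\subset P}\theta_Q\,\mu(Q)\leq6\mu(P).
\end{equation}
Now we argue as in Carleson's embedding theorem. Let $g_1,g_2\geq0$ and $t>0$.
The maximal cubes with $\av{g_1}_Q\av{g_2}_Q>t$ are disjoint and lie in
$\{M^d_\mu g_1\,M^d_\mu g_2>t\}$. Applying \eqref{carleson} to them and
integrating in $t$, we get
$$\int g_2\,A^\omega g_1\,d\mu
=\sum_{Q\in\Sel}\theta_Q\,\mu(Q)\av{g_1}_Q\av{g_2}_Q
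\leq6\int M^d_\mu g_1\,M^d_\mu g_2\,d\mu.$$
By Doob's inequality, $A^\omega$ has norm at most $24$ on $L^2(\mu)$.

\smallskip
{\bf The average.} Whether a cube is selected is decided by finitely many
inequalities between Borel functions of $\omega$. So we may define
$T=\E A^\omega$. Its norm on $L^2(\mu)$ is at most $24$, and $N_Lf\leq C\,Tf$
by Lemma \ref{model} and \eqref{NA}. Its kernel is
$$k(x,y)=\sum_{|j|\leq L}2^{-jn}\pi_j(x,y),\qquad
\pi_j(x,y)={\mathbb P}\bigl(Q_j(x)=Q_j(y)\in\Sel^\omega\bigr),$$
which is bounded, symmetric and non negative. Since $\pi_j(x,y)=0$ unless
$2^j\geq|x-y|/d$, condition (1) holds.

The events defining $\pi_j(x,y)$ and $\pi_j(x',y)$ coincide on the set where
$Q_j(x)=Q_j(x')$, no matter how $\Sel^\omega$ depends on $\omega$. Hence
$|\pi_j(x,y)-\pi_j(x',y)|\leq d\,2^{-j}|x-x'|$, by \eqref{sep}. For
$|x-x'|\leq|x-y|/2$ this gives
$$|k(x,y)-k(x',y)|\leq\sum_{2^j\geq|x-y|/(2d)}\frac{d\,|x-x'|}{2^{j(n+1)}}
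\leq C\frac{|x-x'|}{|x-y|^{n+1}}.$$
By symmetry, (2) holds with $\gamma=1$. Thus $T\in\PP$.
\end{proof}

\begin{proof}[{\bf Proof of (a) $\Rightarrow$ (c) in Theorems \ref{weak} and
\ref{strong}}]
Let $X$ be $L^{p,\infty}(w)$ or $L^p(w)$, according to the case. We claim that
(a) implies
\begin{equation}\label{uniform}
\|Tg\|_X\leq C\|g\|_{L^p(w)}\qquad\text{for all $T\in\PP$ and $g\geq0$},
\end{equation}
with $C$ independent of $T$. Otherwise there are $T^m\in\PP$ and $g_m\geq0$
with $\|g_m\|_{L^p(w)}\leq1$ and $\|T^mg_m\|_X>4^m$, for $m\geq1$. By monotone
convergence we can take $g_m$ bounded and compactly supported. The operator
$T=\sum_m2^{-m}T^m$ belongs to $CZO(\gamma)$. As all the kernels are non
negative,
$$\sup_{\ve>0}\|T_\ve g_m\|_X\geq2^{-m}\|T^mg_m\|_X>2^m,$$
which contradicts (a).

Lemma \ref{dom} and \eqref{uniform} give $\|N_Lf\|_X\leq C\|f\|_{L^p(w)}$ for
all $L$ and all bounded $f\geq0$ with compact support. Now (c) follows by
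monotone convergence.
\end{proof}

This completes the proof of Theorems \ref{weak} and \ref{strong}.

\section{The self improving property}\label{secself}

The next lemma takes the place of Section 9 of \cite{T}.

\begin{lemma}\label{sets}
If $1<p<\infty$ and $\sigma\in Z_{p'}^{weak}$, then
$\int N(\sigma\chi_E)^p\,w\,d\mu\leq C\sigma(E)$ for every bounded Borel set
$E$.
\end{lemma}

\begin{proof}
By Theorem \ref{weak}, the weak type estimate \eqref{uniform} holds for
$\sigma$ and $p'$. For $T\in\PP$ and $g\geq0$, symmetry and Kolmogorov's
inequality give
\begin{align*}
\int g\,T(\sigma\chi_E)\,d\mu=\int_ETg\,\sigma\,d\mu
&\leq C\sigma(E)^{1/p}\|Tg\|_{L^{p',\infty}(\sigma)}\\
&\leq C\sigma(E)^{1/p}\|g\|_{L^{p'}(\sigma)}.
\end{align*}
By duality, $\|T(\sigma\chi_E)\|_{L^p(w)}\leq C\sigma(E)^{1/p}$. Apply Lemma
\ref{dom} to $\sigma\chi_E$ and let $L\to\infty$.
\end{proof}

What remains is a dyadic form of Sawyer's argument \cite{S2}; compare
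\cite{LSU}, and Scurry's theorem as presented in \cite{Ha}.

\begin{proof}[{\bf Proof of Theorem \ref{self}}]
Fix $L$ and $\omega$, and put $Ug=N^\omega(\sigma g)$. Since
$\sigma^pw=\sigma$, the hypotheses and Lemmas \ref{model} and \ref{sets} give
\begin{equation}\label{two}
t^p\,w\{Ug>t\}\leq C\int|g|^p\sigma\,d\mu,\qquad
\int(U\chi_E)^p\,w\,d\mu\leq C\sigma(E).
\end{equation}
We will show that $\|Uf\|_{L^p(w)}\leq C\|f\|_{L^p(\sigma)}$ for bounded
$f\geq0$ with compact support, uniformly in $L$ and $\omega$. Then Lemma
\ref{model}, Minkowski's inequality and monotone convergence give $w\in Z_p$,
and $\sigma\in Z_{p'}$ follows by symmetry.

Call a family $\mathcal C=\{Q_j(x)\}_{j\in J}$, with $J$ an interval, a chain,
and define its value as
$$\sum_{Q\in\mathcal C}\frac1{\ell(Q)^n}\int_Qf\sigma\,d\mu\ \Big/\
\Bigl(1+\sum_{Q\in\mathcal C}\frac{\mu(3Q)}{\ell(Q)^n}\Bigr).$$
Let $u(Q)$ be the largest value of a chain whose smallest cube is $Q$, so that
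$Uf(x)=\max_{Q\ni x}u(Q)$. For $m\in\Z$, let $\FF_m$ be the family of maximal
cubes with $u(Q)>2^m$. Let $F_m(y)$ be the largest $\sigma$-mean of $f$ over
the cubes of $\DD^\omega$ which contain $y$ and are not strictly contained in
a cube of $\FF_m$. Then $F_m$ is constant on each cube of $\FF_m$, and
$F_m\leq F_{m+1}\leq F:=M^d_\sigma f$. Put
$$G_i=\{F>2^i\},\qquad H=\sup_{i\in\Z}2^{i+1}U\chi_{G_i}.$$

Suppose that $Uf(x)>2^{m+1}$. Then $x\in P'\subset P$ with $P'\in\FF_{m+1}$
and $P\in\FF_m$. Take a chain with smallest cube $P'$ and value greater than
$2^{m+1}$. Its cubes strictly containing $P$, if any, form a chain with no
larger denominator. By the maximality of $P$, they contribute at most $2^m$.
Each remaining cube satisfies $P'\subset Q\subset P$, and so
$$\int_Qf\sigma\,d\mu\leq\int_QF_{m+1}\,\sigma\,d\mu
=\int_Q(F_{m+1}-F_m)\,\sigma\,d\mu+F_m(x)\,\sigma(Q).$$
We have $F_m(x)>0$ because $u(P)>0$. If $2^i<F_m(x)\leq2^{i+1}$, then
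$P\subset G_i$. We conclude that
$$2^m<U(F_{m+1}-F_m)(x)+H(x).$$
Hence, by \eqref{two},
\begin{align*}
\sum_m2^{mp}\,w\{Uf>2^{m+1}\}
&\leq C\sum_m\int(F_{m+1}-F_m)^p\sigma\,d\mu+C\int H^p\,w\,d\mu\\
&\leq C\int F^p\sigma\,d\mu+C\sum_i2^{ip}\sigma(G_i)
\leq C\int F^p\sigma\,d\mu.
\end{align*}
The left side is comparable to $\|Uf\|^p_{L^p(w)}$, and Doob's inequality
bounds the right side by $C\|f\|^p_{L^p(\sigma)}$.
\end{proof}

\section{Conditions of Sawyer type}\label{secsawyer}

The testing conditions in \cite{T} are written with operators defined through
the special lattice of that paper. The theorem below is their counterpart for
the operators $S_R$, rather than a literal restatement. For a cube $Q$, write
$S_Q=S_{\diam Q}$, and let $S_Q^*$ be its adjoint with respect to $\mu$. Note
that the kernel of $S_Q$ is at least $(\diam Q)^{-n}$ on $Q\times Q$.

\begin{theorem}\label{sawyer}
For $1\leq p<\infty$, we have $w\in Z_p^{weak}$ if and only if
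\begin{enumerate}
\item[(d)] the operators $S_R$ are bounded from $L^p(w)$ to $L^{p,\infty}(w)$
uniformly in $R$.
\end{enumerate}
For $p>1$ this is also equivalent to
\begin{enumerate}
\item[(e)] $\int S_Q^*(w\chi_Q)^{p'}\sigma\,d\mu\leq Cw(Q)$ for all cubes $Q$.
\end{enumerate}
Moreover, for $p>1$ we have $w\in Z_p$ if and only if (e) holds together with
\begin{enumerate}
\item[(e$'$)] $\int S_Q^*(\sigma\chi_Q)^p\,w\,d\mu\leq C\sigma(Q)$ for all
cubes $Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{byN}, $w\in Z_p^{weak}$ implies (d). For $p>1$, (e) is the dual form
of the estimate $\int_QS_Qg\,w\,d\mu\leq Cw(Q)^{1/p'}\|g\|_{L^p(w)}$ for
$g\geq0$, which follows from (d) by Kolmogorov's inequality. Thus (e) when
$p>1$, and (d) when $p=1$, imply
\begin{equation}\label{test}
t\,w\{x\in Q:S_Qg(x)>t\}\leq Cw(Q)^{1-1/p}\|g\|_{L^p(w)},\qquad g\geq0,\ t>0.
\end{equation}
We show that \eqref{test} implies (b) of Theorem \ref{weak}. The scheme is
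that of \cite{S1} and \cite[Section 7]{T}, applied to $T_*$ instead of $N$.

First, \eqref{test} and the lower bound for the kernel give
$$w(Q)^{1/p}\,\ell(Q)^{-n}\int_Qg\,d\mu\leq C\|g\|_{L^p(w)}.$$
So any $f\in L^p(w)$ with compact support is in $L^1(\mu)$. If a ball $B$ of
radius $r$ satisfies $\int_B|f|\,d\mu>tr^n$, we take $g=|f|\chi_B$ and a cube
$Q\supset5B$ of side $11r$, and get
$w(5B)\leq Ct^{-p}\int_B|f|^pw\,d\mu$. These balls have bounded radii, so the
$5r$-covering theorem yields
\begin{equation}\label{Mweak}
w\{Mf>t\}\leq Ct^{-p}\|f\|^p_{L^p(w)}.
\end{equation}

Next, partition $\Omega_\lambda$ into the maximal cubes $Q_i$ of the usual
dyadic lattice with $\dist(Q_i,\R^d\setminus\Omega_\lambda)\geq2R_i$, where
$R_i=\diam Q_i$. The distance to $\R^d\setminus\Omega_\lambda$ lies in
$[2R_i,6R_i]$ on $Q_i$, and in $[R_i,7R_i]$ on
$V_i=\bigcup_{x\in Q_i}B(x,R_i)$. So the sets $V_i$ have bounded overlap. From
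\eqref{test}, applied to $g\chi_{V_i}$, and H\"older's inequality,
$$\sum_iw\{x\in Q_i:S_{Q_i}g(x)>t\}\leq
Ct^{-1}w(\Omega_\lambda)^{1-1/p}\|g\|_{L^p(w)}.$$
We use this for $g=|f|$ and for
$g=\chi_{\Omega_\lambda\setminus\Omega_{\alpha\lambda}}$. Write
$v=w(\Omega_\lambda)$, $v'=w(\Omega_{\alpha\lambda})$ and
$\tau=\|f\|_{L^p(w)}/(\delta\lambda)$. Lemma \ref{layer}, \eqref{Mweak} and
Young's inequality give
$$v'\leq C\tau^p+Cv^{1-1/p}\bigl(\tau+(v-v')^{1/p}\bigr)
\leq\tfrac12v+C_3(v-v')+C\tau^p,$$
with $C_3$ independent of $\alpha$. Hence $v'\leq\eta v+C\tau^p$, where
$\eta=(C_3+\frac12)/(C_3+1)<1$. This replaces \eqref{good}, and
$\Phi(\Lambda)$ is finite by \eqref{apriori} and \eqref{Mweak}. The argument
following \eqref{good} now gives (b), and so $w\in Z_p^{weak}$.

Finally, let $p>1$. By the lower bound for the kernel, (e) forces
$\sigma\in L^1_{loc}(\mu)$. If (e) and (e$'$) hold, then $w\in Z_p^{weak}$ and
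$\sigma\in Z_{p'}^{weak}$, and Theorem \ref{self} gives $w\in Z_p$.
Conversely, $w\in Z_p$ implies (e). Since $CZO(\gamma)$ is closed under
transposition, Theorem \ref{strong} and duality then give $\sigma\in Z_{p'}$,
which implies (e$'$).
\end{proof}

\end{document}
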